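\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\title{Sharp conditions for quasi-Hadamard differentiability of risk functionals and for the limit laws of their plug-in estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kr\"atschmer, Schied and Z\"ahle proved that law-invariant coherent risk functionals are quasi-Hadamard differentiable at piecewise smooth distribution functions that satisfy a tail condition. We remove the smoothness assumption, weaken the tail condition, and admit convex risk measures. When the support is an interval, we characterize differentiability by pointwise Lipschitz bounds. For each $p\in[1,\infty]$ we then determine exactly the distributions at which all law-invariant coherent, or convex, risk measures on $L^p$ are differentiable, and exactly those for which all their plug-in estimators have a limit law at rate $\sqrt n$. A single gap in the support destroys both properties.
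\end{abstract}

\section{Introduction}

The value of a law-invariant risk measure $\rho$ at a financial position $X$ is a function $\cR_\rho(F_0)$ of the distribution function $F_0$ of $X$. In practice $F_0$ is replaced by an estimate $\widehat F_n$, and one needs the asymptotic law of the error $\cR_\rho(\widehat F_n)-\cR_\rho(F_0)$. By the modified functional delta method of Beutner and Z\"ahle \cite{BZ}, it is enough to have a limit theorem for $\widehat F_n-F_0$ in a weighted sup-norm $\|v\|_\phi=\|v\phi\|_\infty$, together with quasi-Hadamard differentiability of $\cR_\rho$ for that norm.

Kr\"atschmer, Schied and Z\"ahle \cite[Theorem 2.4]{KSZ} established this differentiability for general coherent $\rho$ under two hypotheses on $F_0$. First, apart from finitely many points, $F_0$ must have a continuous and strictly positive derivative on $J=\{0<F_0<1\}$. Second, for some $\gamma\in(0,1)$,
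\begin{equation}\label{old}
\int_J\frac{g_\rho(\gamma F_0(x))}{F_0(x)\phi(x)}\,dx<\infty,
\end{equation}
where $g_\rho(t)=\rho(-\one_A)$ for an event $A$ of probability $t$. Central limit theorems for general coherent $\rho$, under regularity and integrability assumptions, are due to Belomestny and Kr\"atschmer \cite{BK}.

Later results exploit special structure. They concern expectiles \cite{KZ}, composite functionals \cite{DPR}, and Kusuoka representations with finitely many levels \cite{GKS}. For general Kusuoka representations, Guigues, Kr\"atschmer and Shapiro \cite[Section 3]{GKS} derived derivatives and limit laws at nonsmooth $F_0$ by arguments that they describe as informal. Convergence rates are studied in \cite{BT}. Building on \cite{Kaji}, Beare and Kaji \cite{BeKa} characterized the weak convergence of the quantile process in $L^1(0,1)$, which gives a sufficient condition for risk measures on $L^1$.

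The purpose of this paper is to find out which hypotheses are really needed. Theorem \ref{suff} contains both differentiability theorems of \cite{KSZ}, applies to convex risk measures, and asks for no smoothness of $F_0$. Theorem \ref{single} gives a necessary and sufficient condition for a single risk measure when the support of $F_0$ is an interval. Theorem \ref{all} gives an explicit necessary and sufficient condition on $(F_0,\phi)$ for the differentiability of all risk measures on $L^p$, $1\le p\le\infty$. Theorem \ref{clt} does the same for the existence of limit laws under independent sampling. One might hope that restrictions on the tails of $F_0$ would be enough. The last two theorems show that this is false: the support must be an interval. For a single risk measure at a distribution with gaps, we obtain only the sufficient condition of Theorem \ref{suff}.

Section \ref{main} states and illustrates the differentiability results. Section \ref{stat} treats the estimators. All proofs are collected in Section \ref{proofs}, and the appendix records a sequential form of quasi-Lipschitz continuity.

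\section{Main results}\label{main}

We work on an atomless probability space with a vector lattice $\cX$ such that $L^\infty\subset\cX\subset L^1$. By a \emph{risk measure} we always mean a law-invariant, nonincreasing, convex map $\rho:\cX\to\R$ with $\rho(0)=0$ and $\rho(X+m)=\rho(X)-m$ for $m\in\R$. It is \emph{coherent} if it is also positively homogeneous. We write $\F_\cX=\{F_X:X\in\cX\}$ and $\cR_\rho(F_X)=\rho(X)$.

Let $\cC$ be the set of concave nondecreasing functions $g:[0,1]\to[0,1]$ with $g(0)=0$ and $g(1)=1$. A jump at $0$ is allowed. We extend $g$ to $\R$ by constants and denote its right derivative by $g'$. Under pointwise convergence $\cC$ is compact and metrizable. Concavity gives
\begin{equation}\label{chord}
|g(s)-g(t)|\le\frac{g(t)}t\,|s-t|\le\frac{|s-t|}t,\qquad s\in\R,\ t\in(0,1].
\end{equation}
The distortion risk functional of $g$ is $\cR_g(F)=\int(g(F(x))-\one_{[0,\infty)}(x))\,dx$. Since $g(F)\ge F$, Fatou's lemma shows that it is lower semicontinuous in $g$ for each $F\in\F_{L^1}$.

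\begin{assumption}\label{A1}
\textup{(a)} There is a convex lower semicontinuous $\beta:\cC\to[0,\infty]$ such that $\cR_\rho(F)=\sup_{g:\,\beta(g)<\infty}(\cR_g(F)-\beta(g))$ for all $F\in\F_\cX$.

\textup{(b)} $\rho(-(X-k)^+)\to0$ as $k\to\infty$, for each nonnegative $X\in\cX$.
\end{assumption}

If the representation in (a) holds for some $\beta$, then it holds for the convex lower semicontinuous choice $\beta(g)=\sup_F(\cR_g(F)-\cR_\rho(F))$. By \cite[Theorem 2.2]{KSZ}, Assumption \ref{A1} therefore covers the risk measures of \cite[Assumption 2.1]{KSZ}. It also covers every risk measure on $L^p$, $1\le p\le\infty$, because these are norm continuous \cite{RS} and have a Kusuoka representation as in (a); see \cite{FiSv,FS,Sv}. We denote by $\cG(F)$ the set of maximizers in (a). It is nonempty by Lemma \ref{basic}.

Fix a nondegenerate $F_0\in\F_\cX$, with left-continuous quantile function $Q=F_0^\leftarrow$, and a continuous weight $\phi:\R\to[1,\infty)$. For $\delta\in(0,1/2)$ put
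\[
J=\{0<F_0<1\},\qquad K_\delta=\{\delta\le F_0<1-\delta\}=[Q(\delta),Q(1-\delta)).
\]
Let $\mu$ be the image under $F_0$ of Lebesgue measure on $J$, so that $\mu([s,t))=Q(t)-Q(s)$. The atoms of $\mu$ are the levels at which $F_0$ is flat. Thus the support of $F_0$ is an interval if and only if $\mu$ has no atoms.

As in \cite{KSZ}, $D_{\phi,F_0}$ consists of the c\`adl\`ag functions $v$ that vanish outside $\overline J$ and have $\|v\|_\phi<\infty$. Its subspace $C_{\phi,F_0}$ consists of those $v$ that jump in the interior of $J$ only where $F_0$ does. We also use the subspace $D^0_{\phi,F_0}$ of those $v$ for which $\|v\one_{\R\setminus K_\delta}\|_\phi\to0$ as $\delta\downarrow0$.

Call $F\in\F_\cX$ \emph{admissible} if $F-F_0\in D_{\phi,F_0}$, and write $\Delta(F)=\cR_\rho(F)-\cR_\rho(F_0)$. The functional $\cR_\rho$ is \emph{quasi-Hadamard differentiable at $F_0$ tangentially to} $E\subset D_{\phi,F_0}$ if there is a continuous $\dot\cR:E\to\R$ such that
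\[
\Delta(F_0+h_nv_n)/h_n\longrightarrow\dot\cR(v)
\]
whenever $v\in E$, $\|v_n-v\|_\phi\to0$, $0<h_n\to0$, and all $F_0+h_nv_n$ are admissible. In \cite{KSZ} this is called differentiability tangentially to $E\langle D_{\phi,F_0}\rangle$.

We write $f(F)=O(\|F-F_0\|_\phi)$ if there are $L,r>0$ such that $|f(F)|\le L\|F-F_0\|_\phi$ for all admissible $F$ with $\|F-F_0\|_\phi\le r$. If this holds for $f=\Delta$, then $\cR_\rho$ is \emph{quasi-Lipschitz} at $F_0$. Finally, let
\[
\Phi_g(F)=\cR_g(F)-\beta(g)-\cR_\rho(F_0),\qquad c(g)=-\Phi_g(F_0),\qquad \ell_g(v)=\int_Jg'(F_0(x))v(x)\,dx,
\]
with $\Phi_g=-\infty$ if $\beta(g)=\infty$. Then $\Delta=\max_g\Phi_g$, and $c\ge0$ is convex and vanishes exactly on $\cG(F_0)$.

\begin{assumption}\label{A2}
\textup{(a)} Each $g\in\cG(F_0)$ is differentiable at each atom of $\mu$.

\textup{(b)} With $\cN=\{g:c(g)\le1\}$,
\[
\lim_{\delta\downarrow0}\,\limsup_{h\downarrow0}\,\sup_{g\in\cN}\,\frac1h\int_{J\setminus K_\delta}\Big[g\Big(F_0+\frac h\phi\Big)-g\Big(F_0-\frac h\phi\Big)\Big]dx=0.
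\]
\end{assumption}

\begin{theorem}\label{suff}
Under Assumptions \ref{A1} and \ref{A2}, $\cR_\rho$ is quasi-Hadamard differentiable at $F_0$ tangentially to the whole space $D_{\phi,F_0}$, with derivative
\begin{equation}\label{der}
\dot\cR(v)=\sup_{g\in\cG(F_0)}\ell_g(v).
\end{equation}
\end{theorem}

The proof is given in Section \ref{pfsuff}. That (\ref{der}) should hold under condition (a) was suggested informally in \cite[Section 3]{GKS}.

\begin{remark}
Condition (a) is void when the support is an interval. In that case $F_0$ may be singular or have a dense set of jumps. By (\ref{chord}), condition (b) follows from
\begin{equation}\label{UI}
\lim_{\delta\downarrow0}\,\sup_{g\in\cN}\int_{J\setminus K_\delta}\frac{g(F_0)}{F_0\,\phi}\,dx=0.
\end{equation}
For coherent $\rho$, each $g\in\cN$ satisfies $\cR_g\le\cR_\rho$, and so $\gamma g(t)\le g(\gamma t)\le g_\rho(\gamma t)$. Hence (\ref{old}) implies (\ref{UI}), and Theorem \ref{suff} extends \cite[Theorem 2.4]{KSZ}. The additional integrability required there for a formula with exact maximizers is not needed. If $\beta$ is zero at a single $g$ and infinite elsewhere, we recover \cite[Theorem 2.7]{KSZ}.
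\end{remark}

The next theorem assumes no tail condition. Let $\cG^*\supset\cG(F_0)$ be the set of limits of convergent sequences $(g_n)\subset\cC$ for which there are admissible $F_n$ with
\[
\|F_n-F_0\|_\phi\to0\qquad\text{and}\qquad\liminf_n\Phi_{g_n}(F_n)\ge0.
\]
A \emph{test direction} is a function $w=\theta\circ F_0$, where $\theta$ is $C^1$ with compact support in $(0,1)$. A \emph{slice} is a set $\{g\in\cC:\ell_g(w)>s\}$, where $w$ is a test direction and $s\in\R$.

\begin{theorem}\label{single}
Let Assumption \ref{A1} hold and let the support of $F_0$ be an interval. The following are equivalent.
\begin{itemize}
\item[(i)] $\cR_\rho$ is quasi-Hadamard differentiable at $F_0$ tangentially to $D^0_{\phi,F_0}$.
\item[(ii)] $\sup_{g\in U}\Phi_g(F)=O(\|F-F_0\|_\phi)$ for each slice $U$ that meets $\cG^*$.
\end{itemize}
In this case one can take $\dot\cR=\sup_{g\in\cG^*}\ell_g$. Moreover, \textup{(i)} holds with a linear derivative if and only if $\cR_\rho$ is quasi-Lipschitz at $F_0$ and any two elements of $\cG^*$ have the same derivative $\mu$-a.e.
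\end{theorem}

This is proved in Section \ref{pfsingle}. The last assertion provides a converse to \cite[Lemma A.5]{KSZ}, in the spirit of \v Smulian's criterion for the differentiability of a norm.

For whole classes of risk measures the criterion becomes explicit. Put
\[
\Psi(t)=\int_{\{0<F_0<t\}}\frac{dx}{\phi(x)},\qquad t\in(0,1].
\]

\begin{theorem}\label{all}
Let $p\in[1,\infty]$ and let $F_0\in\F_{L^p}$ be nondegenerate. The following are equivalent.
\begin{itemize}
\item[(i)] For every risk measure $\rho$ on $L^p$, $\cR_\rho$ is quasi-Hadamard differentiable at $F_0$ tangentially to $D_{\phi,F_0}$, with derivative \textup{(\ref{der})}.
\item[(ii)] For every coherent risk measure $\rho$ on $L^p$, $\cR_\rho$ is quasi-Hadamard differentiable at $F_0$ tangentially to $C_{\phi,F_0}$.
\item[(iii)] The support of $F_0$ is an interval, $\Psi(1)<\infty$, and
\[
\int_0^1\Big(\frac{\Psi(t)}t\Big)^pdt<\infty\quad\text{if }1<p<\infty,\qquad\quad
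\lim_{t\downarrow0}\frac{\Psi(t)}t=0\quad\text{if }p=\infty.
\]
\end{itemize}
\end{theorem}

The proof is given in Section \ref{pfall}.

\subsection{Illustration of Theorems \ref{single} and \ref{all}}

\begin{example}
Let $\cX=L^p$ with $1<p<\infty$, let the support of $F_0$ be an interval, and assume $\int_J(1+|x|)^{p-1}\phi(x)^{-1}dx<\infty$. Then $\cG^*=\cG(F_0)$ for every risk measure. Indeed, let $g_n$ and $F_n$ be as in the definition of $\cG^*$. The $F_n$ converge weakly and their absolute $p$th moments converge, so $\|F_n^\leftarrow-Q\|_p\to0$. By (\ref{betabound}) below, $\beta(g_n)$ is eventually bounded. Lemma \ref{basic} then gives $\cR_{g_n}(F_n)-\cR_{g_n}(F_0)\to0$, whence $c(g_n)\to0$ and $\lim g_n\in\cG(F_0)$.

Now take $\rho(X)=-\ex X+\alpha\|(X-\ex X)^-\|_p$ with $\alpha\in(0,1]$. The identity $\int((m-x)^+)^pdF(x)=p\int_{-\infty}^m(m-x)^{p-1}F(x)\,dx$ shows that $\cR_\rho$ is quasi-Lipschitz at $F_0$. For uniformly distributed $V$, each $g\in\cG(F_0)$ yields a subgradient $-g'(V)$ of $\rho$ at $Q(V)$. Since $\rho$ is G\^ateaux differentiable there, $g$ is unique. So Theorem \ref{single} gives a linear derivative. If $F_0$ has a moment of order greater than $2p$, we can choose $\phi$ so that also $\int\phi^2dF_0<\infty$, as the limit theorem for $\widehat F_n$ in \cite[Example 3.3]{KSZ} requires.

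In contrast, for $J=\R$ condition (\ref{old}) means $\int F_0^{1/p-1}\phi^{-1}dx<\infty$. For $p\ge2$ this fails whenever $\int\phi^2dF_0<\infty$ and $\phi$ is nonincreasing on $(-\infty,0]$, because $\phi^2F_0$ is then bounded on that half-line.
\end{example}

\begin{example}
Let $F_0(x)=x^\alpha$ on $[0,1]$, $\phi=1$ and $1<p<\infty$. Then $\Psi(t)=t^{1/\alpha}$. All risk measures on $L^p$ are thus differentiable at $F_0$ if and only if $\alpha<p/(p-1)$. In particular, compact support does not make the tail condition redundant. Contrary to \cite[Remark 2.12]{KSZ}, it does not imply (\ref{old}) either: take $\alpha=2$ and $g_\rho(t)=\sqrt t$.
\end{example}

\section{Application to statistical inference}\label{stat}

The weak limit theorem and the strong law in \cite[Theorems 3.1 and 3.6]{KSZ} use only two properties of $\cR_\rho$: differentiability, and the measurability that comes from a representation as a countable supremum. The latter holds under Assumption \ref{A1}, since the supremum may be restricted to a countable dense subset of the graph of $\beta$. Both theorems, with their applications to dependent data, therefore remain valid under Assumptions \ref{A1} and \ref{A2}.

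For independent data we can dispense with the weight function and obtain an exact result. Let $\widehat F_n$ be the empirical distribution function of i.i.d.\ variables $X_1,\dots,X_n$ with distribution function $F_0$. With the conventions $1/\infty=0$ and $e^{-\gamma/0}=0$, put
\[
d_k=Q(2^{-k})-Q(2^{-k-1}),\qquad a_k=2^{k(1/2-1/p)}\,d_k,\qquad k\ge1.
\]

\begin{theorem}\label{clt}
Let $p\in[1,\infty]$ and let $F_0\in\F_{L^p}$ be nondegenerate. The following are equivalent.
\begin{itemize}
\item[(i)] $\sqrt n\,(\cR_\rho(\widehat F_n)-\cR_\rho(F_0))$ converges in law for every risk measure $\rho$ on $L^p$.
\item[(ii)] It converges in law for every coherent risk measure $\rho$ on $L^p$.
\item[(iii)] The support of $F_0$ is an interval, $F_0$ has finite variance, and
\[
\sum_ka_k^p<\infty\quad\text{if }1<p<\infty,\qquad\quad
\sum_ke^{-\gamma/a_k^2}<\infty\ \text{ for all }\gamma>0\quad\text{if }p=\infty.
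\]
\end{itemize}
In this case the limit is $\max_{g\in\cG(F_0)}Z(g)$. Here $Z(g)=\lim_m\int_{[2^{-m},1-2^{-m})}g'B\,d\mu$ for a standard Brownian bridge $B$, and this limit exists in probability, uniformly on $\cG(F_0)$.
\end{theorem}

The proof is given in Section \ref{pfclt}. If the maximizer is unique, the limit is centered normal.

\begin{remark}
For $p=1$, the sufficiency of (iii) is close to the classical limit theorems for empirical Lorenz curves \cite{CCH,Goldie}, and we claim little novelty for that implication. The quantile process converges in $L^1(0,1)$ if and only if $Q$ is locally absolutely continuous and $\int\sqrt{t(1-t)}\,d\mu<\infty$ \cite{BeKa}. Neither property is needed for risk measures on $L^1$. On the other hand, at every distribution with a gap, some coherent risk measure on $L^1$ has no limit law at all. So the limit theorem of \cite{GKS} for finitely many levels cannot be extended to all Kusuoka representations.
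\end{remark}

\begin{example}
For a normal distribution $d_k\asymp k^{-1/2}$, and (i) holds exactly for $p<2$. For a Student distribution with $\nu>p$ degrees of freedom $d_k\asymp2^{k/\nu}$, and (i) holds exactly when $1/p>1/2+1/\nu$. For $F_0(x)=x^\alpha$ on $[0,1]$ it holds exactly when $1/p+1/\alpha>1/2$.
\end{example}

\section{Proofs}\label{proofs}

We write $\iota(t)=t$, and $q$ denotes the exponent conjugate to $p$. For a linear combination $f$ of distortion functions we put $\Delta_f(F)=\int(f(F)-f(F_0))\,dx$. Thus $\Phi_g=\Delta_g-c(g)$ if $\beta(g)<\infty$.

A distribution function that agrees with some $F\in\F_\cX$ outside a bounded interval again belongs to $\F_\cX$. Indeed, the two quantile functions differ by a bounded function, and every $X$ equals $F_X^\leftarrow(V)$ for some uniformly distributed $V$.

\subsection{Auxiliary lemmas}

For $M\ge1$ let $\cC_{\infty,M}=\cC$, and let $\cC_{p,M}=\{g\in\cC:g(0+)=0,\ \|g'\|_q\le M\}$ if $p<\infty$.

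\begin{lemma}\label{basic}
\textup{(i)} Under Assumption \ref{A1}, $g\mapsto\Phi_g(F)$ is upper semicontinuous for each $F\in\F_\cX$. In particular, $\cG(F)\ne\emptyset$ and $c$ is lower semicontinuous.

\textup{(ii)} The set $\cC_{p,M}$ is compact. For $F,G\in\F_{L^p}$, the map $g\mapsto\cR_g(F)$ is continuous on it, and $|\cR_g(F)-\cR_g(G)|\le M\|F^\leftarrow-G^\leftarrow\|_p$ there.

\textup{(iii)} If $\cX=L^p$, every sublevel set of $\beta$ or of $c$ lies in some $\cC_{p,M}$.
\end{lemma}

\begin{proof}
(i) If $\beta(g)<\infty$, then $2\cR_g(F_X)-\beta(g)\le\rho(2X)$, that is,
\begin{equation}\label{betabound}
\beta(g)\le\rho(2X)-2\big(\cR_g(F_X)-\beta(g)\big).
\end{equation}
It therefore suffices to show that $\cR_g(F_X)$ is continuous on each set $\{\beta\le N\}$. On that set, for $\lambda,k>0$,
\[
\lambda\int_{-\infty}^{-k}g(F_X)\,dx\le N+\rho\big(-(\lambda X^--\lambda k)^+\big).
\]
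Letting $k\to\infty$ and then $\lambda\to\infty$ shows that these integrals tend to zero uniformly in $g$. On $[-k,\infty)$ dominated convergence applies.

(ii) If $g(0+)=0$, then $\cR_g(F)=-\int_0^1F^\leftarrow g'\,dt$. For $p<\infty$, H\"older's inequality and its converse give the Lipschitz bound and the identity
\[
\cC_{p,M}=\{g\in\cC:\cR_g(F_Y)\le M\|Y\|_p\text{ for all }Y\in L^\infty\}.
\]
For $p=\infty$ both follow from monotonicity and cash invariance. For bounded $Y$, $\cR_g(F_Y)$ is continuous in $g$, so $\cC_{p,M}$ is closed. Continuity for general $F$ follows by truncation and the Lipschitz bound.

(iii) By continuity, $\rho\le1$ on a ball of some radius $r>0$ around $0$. So $\beta(g)\le N$ implies $\cR_g(F_Y)\le(N+1)\|Y\|_p/r$. For $c$, use (\ref{betabound}) in addition.
\end{proof}

The following observation takes the place of the smoothness of $F_0$.

\begin{lemma}\label{center}
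Let $0<h_n\to0$ and let the measurable functions $v_n$ converge uniformly to a bounded $v$. Suppose that $g_n\to g$ in $\cC$ and that $g$ is differentiable at all atoms of $\mu$. Then both
\[
\frac1{h_n}\int_{K_\delta}\big[g_n(F_0+h_nv_n)-g_n(F_0)\big]dx\qquad\text{and}\qquad\ell_{g_n}(v\one_{K_\delta})
\]
converge to $\ell_g(v\one_{K_\delta})$. If $\mu$ has no atoms, then $g\mapsto\ell_g(v\one_{K_\delta})$ is continuous on $\cC$, and it is the uniform limit of $g\mapsto h_n^{-1}\int_{K_\delta}[g(F_0+h_nv_n)-g(F_0)]\,dx$.
\end{lemma}

\begin{proof}
Let $g$ be differentiable at $t\in(0,1)$ and let $\eta>0$ be small. All difference quotients of $g_n$ within $[t-\eta,t+\eta]$ lie between the slopes of $g_n$ over $[t+\eta,t+2\eta]$ and over $[t-2\eta,t-\eta]$. Both slopes tend to $g'(t)$ as $n\to\infty$ and then $\eta\downarrow0$. The function $g$ has countably many kinks, and none is an atom of $\mu$. So both integrands converge a.e.\ on $K_\delta$ to $g'(F_0)v$. They are bounded by (\ref{chord}), and dominated convergence applies. The last assertion follows from the compactness of $\cC$.
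\end{proof}

\subsection{Proof of Theorem \ref{suff}}\label{pfsuff}

We follow the pattern of Danskin's theorem. Let $\tau(\delta)$ be the upper limit in Assumption \ref{A2}(b). Fatou's lemma gives $\int_{J\setminus K_\delta}g'(F_0)\phi^{-1}dx\le\tau(\delta)$ for $g\in\cN$, and $g'(F_0)\le1/\delta$ on $K_\delta$. So the linear maps $\ell_g$, $g\in\cN$, have uniformly bounded norms, and (\ref{der}) is finite and Lipschitz.

Let $F_n=F_0+h_nv_n$ be admissible, with $h_n\to0$, $\|v_n-v\|_\phi\to0$ and $\|v_n\|_\phi\le C$. As each $g$ is monotone,
\[
\limsup_n\,\sup_{g\in\cN}\frac1{h_n}\int_{J\setminus K_\delta}|g(F_n)-g(F_0)|\,dx\le C\tau(\delta).
\]
With (\ref{chord}) this gives $\sup_{g\in\cN}|\Delta_g(F_n)|\to0$. With Lemma \ref{center} it gives
\begin{equation}\label{moving}
\Delta_{g_n}(F_n)/h_n\to\ell_g(v)\qquad\text{whenever }\cN\ni g_n\to g\in\cG(F_0).
\end{equation}
Constant sequences in (\ref{moving}) yield $\liminf_n\Delta(F_n)/h_n\ge\dot\cR(v)$.

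For the reverse inequality take $g_n\in\cG(F_n)$ and $g_0\in\cG(F_0)$. Then $c(g_n)\le\Delta_{g_n}(F_n)-\Delta_{g_0}(F_n)$. Put $s_n=1/(1\vee c(g_n))$. Since $c$ is convex, $\tilde g_n=s_ng_n+(1-s_n)g_0$ belongs to $\cN$, and so
\[
1\wedge c(g_n)=s_nc(g_n)\le\Delta_{\tilde g_n}(F_n)-\Delta_{g_0}(F_n)\longrightarrow0.
\]
Thus $g_n\in\cN$ eventually, and all accumulation points of $(g_n)$ lie in $\cG(F_0)$. Since $\Delta(F_n)\le\Delta_{g_n}(F_n)$, applying (\ref{moving}) along convergent subsequences gives $\limsup_n\Delta(F_n)/h_n\le\dot\cR(v)$.\qed

\subsection{Proof of Theorem \ref{single}}\label{pfsingle}

Write $S=\sup_{g\in\cG^*}\ell_g$. As $\mu$ has no atoms, $Q$ is continuous and $Q(F_0(x))=x$ on $J$.

\emph{Step 1: separating the tails.} For admissible $F$ define
\[
F^\delta=F\wedge\delta\ \text{ on }\{F_0<\delta\},\qquad F^\delta=F_0\ \text{ on }K_\delta,\qquad F^\delta=F\vee(1-\delta)\ \text{ on }\{F_0\ge1-\delta\}.
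\]
Then $F^\delta$ is admissible and $|F^\delta-F_0|\le|F-F_0|\one_{\R\setminus K_\delta}$.

Let $F_n=F_0+h_nv_n$ be admissible, with $h_n\to0$ and $\|v_n-v\|_\phi\to0$. Outside $K_\delta$, the functions $F_n$ and $F_n^\delta$ differ only where $F_0$ is within $h_n\|v_n\|_\infty$ of $\delta$ or of $1-\delta$. The measure of this set tends to zero, and on it $|g(F_n)-g(F_n^\delta)|\le h_n\|v_n\|_\infty/\delta$ by (\ref{chord}). Lemma \ref{center} now gives
\begin{equation}\label{split}
\Phi_g(F_n)=\Phi_g(F_n^\delta)+h_n\ell_g(v\one_{K_\delta})+o(h_n)\qquad\text{uniformly in }g.
\end{equation}

Next suppose that $\|F_n-F_0\|_\phi=o(h_n)$, and let $w=\theta\circ F_0$ be a test direction with $\theta$ supported in $(\delta,1-\delta)$. For large $n$ the map $\iota+h_n\theta$ is increasing, so $H_n=F_n^\delta+h_nw$ is admissible. Moreover $(H_n-F_0)/h_n\to w$ and $H_n^\delta=F_n^\delta$. Applying (\ref{split}) to $H_n$ and to $F_n$, we get
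\begin{equation}\label{push}
\Phi_g(H_n)=\Phi_g(F_n)+h_n\ell_g(w)+o(h_n)\qquad\text{uniformly in }g.
\end{equation}

\emph{Step 2: bounds on $\cG^*$.} Let $g\in\cG^*$, with $g_n$ and $F_n$ as in the definition. Let $h_n\to0$ so slowly that $\|F_n-F_0\|_\phi+\Phi_{g_n}(F_n)^-=o(h_n)$. By (\ref{push}),
\begin{equation}\label{lower}
\liminf_n\Delta(H_n)/h_n\ge\ell_g(w).
\end{equation}
If $\cR_\rho$ is quasi-Lipschitz with constant $L$, it follows that $\ell_g(w)\le L\|w\|_\phi$ for all test directions. Approximate $1/(\phi\circ Q)$ pointwise from below by nonnegative functions $\theta$. Fatou's lemma then gives
\begin{equation}\label{normbound}
\int_J\frac{g'(F_0)}\phi\,dx\le L\qquad\text{for all }g\in\cG^*.
\end{equation}

\emph{Step 3: \textup{(i)} implies \textup{(ii)}.} Let $U=\{g:\ell_g(w)>s\}$ meet $\cG^*$, so that $s<S(w)$. By (\ref{lower}), $\dot\cR(w)\ge S(w)$. Let $h_n\to0$ and $\|F_n-F_0\|_\phi=o(h_n)$, define $H_n$ as in Step 1, and take $g_n\in\cG(H_n)$. By (\ref{push}),
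\[
\Phi_{g_n}(F_n)/h_n+\ell_{g_n}(w)\longrightarrow\dot\cR(w)\ge S(w).
\]
The first summand is at most $\Delta(F_n)/h_n$, which tends to $\dot\cR(0)=0$. The second has upper limit at most $S(w)$, because all accumulation points of $(g_n)$ lie in $\cG^*$. Hence the summands converge to $0$ and to $S(w)$, and $\dot\cR(w)=S(w)$. In particular $g_n\in U$ eventually, and $\sup_{g\in U}\Phi_g(F_n)=o(h_n)$. Lemma \ref{seq} gives (ii).

\emph{Step 4: \textup{(ii)} implies \textup{(i)}.} The slice $U=\cC$ shows that $\cR_\rho$ is quasi-Lipschitz, say with constant $L$. By (\ref{normbound}), $S$ is finite and $L$-Lipschitz. Let $v\in D^0_{\phi,F_0}$, let $F_n$ be as in (\ref{split}), and put $\omega_\delta=\|v\one_{\R\setminus K_\delta}\|_\phi$. Then $\|F_n^\delta-F_0\|_\phi\le h_n(\omega_\delta+o(1))$.

Apply (\ref{split}) to maximizers $g_n\in\cG(F_n)$. Their accumulation points lie in $\cG^*$, so
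\[
\limsup_n\Delta(F_n)/h_n\le L\omega_\delta+S(v\one_{K_\delta})\le S(v)+2L\omega_\delta.
\]
The right side tends to $S(v)$ as $\delta\downarrow0$.

For the lower bound fix $\eta>0$, and then $\delta_0$ with $L\omega_{\delta_0}\le\eta$. We have $g'(t)\le1/t$, and the compactly supported $C^1$ functions are dense in $L^1(t^{-1}\mu(dt))$. So there is a test direction $w$ with $|\ell_g(w-v\one_{K_{\delta_0}})|\le\eta$ for all $g\in\cC$. By (\ref{normbound}), for $g\in\cG^*$ and $\delta\le\delta_0$, both $\ell_g(v)$ and $\ell_g(v\one_{K_\delta})$ are within $2\eta$ of $\ell_g(w)$.

Apply (ii) to $U=\{g:\ell_g(w)>S(w)-\eta\}$. Its constant $L_U$ does not depend on $\delta$. We find $g_n\in U$ with $\Phi_{g_n}(F_n^\delta)\ge-L_Uh_n(\omega_\delta+o(1))$. Every accumulation point $g$ of $(g_n)$ lies in $\cG^*$ and has $\ell_g(w)\ge S(w)-\eta\ge S(v)-3\eta$. So (\ref{split}) gives
\[
\liminf_n\Delta(F_n)/h_n\ge S(v)-5\eta-L_U\omega_\delta.
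\]
Let $\delta\downarrow0$ and then $\eta\downarrow0$.

\emph{Step 5: linearity.} Suppose (i) holds with linear $\dot\cR$. Then $\cR_\rho$ is quasi-Lipschitz, and Step 3 gives $S(w)+S(-w)=0$. So $\ell_g(w)=\int g'\theta\,d\mu$ is constant on $\cG^*$ for each $\theta$, and the derivatives $g'$ agree $\mu$-a.e.

Conversely, suppose that they agree and that $\cR_\rho$ is quasi-Lipschitz. A slice $U$ that meets $\cG^*$ is then an open set containing $\cG^*$. By compactness it contains $\cG(F)$ for all admissible $F$ close to $F_0$. For these $F$ we have $\sup_{g\in U}\Phi_g(F)=\Delta(F)$. Hence (ii) holds, and $S$ is linear.\qed

\subsection{Coherent risk measures without a limit}\label{constr}

We first modify distortion functions so as to prescribe their values at $F_0$. Fix $p$, $M$ and a nondegenerate $F_0\in\F_{L^p}$. Let $\kappa(t)=t(1-t)$ and $\kappa_0=\int\kappa(F_0)\,dx\in(0,\infty)$. Choose $\eps\in(0,1/2]$ so small that
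\[
\lambda(g,u)=\tfrac14-\eps\,(\cR_g(F_0)+u)/\kappa_0\in[0,\tfrac12]\qquad\text{for all }g\in\cC_{p,M},\ u\in[0,1].
\]
Put $g^{(u)}=\eps g+(1-\eps)\iota+\lambda(g,u)\kappa$. The sum of the last two terms is concave with derivative in $[0,2]$. Therefore
\begin{equation}\label{level}
g^{(u)}\in\cC_{p,M+2},\qquad(g^{(u)})'\ge\eps g',\qquad\cR_{g^{(u)}}(F_0)=r_0-\eps u,
\end{equation}
where $r_0=(1-\eps)\cR_\iota(F_0)+\kappa_0/4$. By Lemma \ref{basic}(ii), any supremum of the functionals $\cR_{g^{(u)}}$ defines a coherent risk measure on $L^p$.

The next lemma is proved by a gliding hump argument.

\begin{lemma}\label{hump}
Let $0<h_n\to0$, let $F_n$ be random elements of $\F_{L^p}$, and put $Z_n(f)=\Delta_f(F_n)/h_n$. Assume that $(\cR_\rho(F_n)-\cR_\rho(F_0))/h_n$ converges in law for every coherent risk measure $\rho$ on $L^p$. Let $A_j\subset\cC_{p,M}$ be nonempty finite sets that converge to a point $g_\infty$, meaning that each neighborhood of $g_\infty$ contains $A_j$ for large $j$. Then, for every $\gamma>0$,
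\[
\lim_{j\to\infty}\,\limsup_{n\to\infty}\,\pr\Big[\max_{g\in A_j}Z_n(g)-Z_n(g_\infty)>\gamma\Big]=0.
\]
\end{lemma}

\begin{proof}
Suppose not. After decreasing $\gamma$ and discarding some $A_j$, the upper limit exceeds $\gamma$ for all $j$. For $u\in(0,1]$ let
\[
Y_n(j,u)=\max_{g\in A_j}Z_n(g^{(u)})-Z_n(g_\infty^{(0)})-\eps u/h_n.
\]
The hypothesis applies to distortion risk measures. So $(Z_n(g))_n$ is tight for each $g\in\cC_{p,M+2}$, and so is $Z_n(\kappa)=Z_n(\iota+\kappa)-Z_n(\iota)$. We record three facts.
\begin{itemize}
\item[(A)] For fixed $j$ and $u$, $Y_n(j,u)\to-\infty$ in probability, by tightness.
\item[(B)] For fixed $n$, $Y_n(j,u)\to0$ as $j\to\infty$ and $u\to0$, by Lemma \ref{basic}(ii).
\item[(C)] For each large $j$ there are arbitrarily large $n$ such that $\pr[Y_n(j,u)>\eps\gamma/2]>\gamma/2$ for all sufficiently small $u$.
\end{itemize}
Fact (C) holds because $Y_n(j,u)$ differs from $\eps(\max_{A_j}Z_n-Z_n(g_\infty))$ by at most
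\[
\eps u/h_n+|Z_n(\kappa)|\max_{g\in A_j}|\lambda(g,u)-\lambda(g_\infty,0)|,
\]
and the last maximum tends to zero as $j\to\infty$ and $u\to0$.

We choose $m_1<n_1<m_2<\cdots$ and $j_i,u_i$ recursively, writing $Y_{n,i}=Y_n(j_i,u_i)$. At stage $i$, first use (A) to choose $m_i$ with $\pr[\max_{l<i}Y_{m_i,l}>0]\le2^{-i}$. Then use (B) and (C) to choose $j_i$, $n_i$ and $u_i$, in this order, with
\[
\pr[Y_{m_l,i}>2^{-i}]\le2^{-i}\quad\text{for }l\le i,\qquad\pr[Y_{n_i,i}>\eps\gamma/2]>\gamma/2.
\]
Let $\rho$ be the supremum of the distortion risk measures of $g_\infty^{(0)}$ and of all $g^{(u_i)}$ with $g\in A_{j_i}$, $i\ge1$. By (\ref{level}), $\cR_\rho(F_0)=r_0$ and
\[
(\cR_\rho(F_n)-\cR_\rho(F_0))/h_n=T_n+Y_n^*,\qquad T_n=Z_n(g_\infty^{(0)}),\quad Y_n^*=\sup_iY_{n,i}^+.
\]
By construction $\pr[Y^*_{m_i}>2^{-i}]\le3\cdot2^{-i}$. Both $T_n$ and $T_n+Y_n^*$ converge in law, so they have the same limit. Consequently $\ex[\arctan(T_n+Y_n^*)-\arctan T_n]\to0$. Since $Y_n^*\ge0$ and $(T_n)$ is tight, $Y_n^*\to0$ in probability. This contradicts the choice of $n_i$.
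\end{proof}

\begin{lemma}\label{gap}
Let $F_n$ and $h_n$ satisfy the hypothesis of Lemma \ref{hump}. Suppose that $v_n=(F_n-F_0)/h_n$ vanishes outside $J$ and that $(\|v_n\|_\infty)$ is tight. If $t_0$ is an atom of $\mu$ and $v_n$ has a constant value $z_n$ on $\{F_0=t_0\}$, then $z_n^+\to0$ in probability.
\end{lemma}

\begin{proof}
For $s\in[t_0,1)$ let $g_s(t)=t\wedge s+(1-s)t$, an element of $\cC_{p,2}$. Then $g_s-g_{t_0}=\chi_s-(s-t_0)\iota$, where $\chi_s(t)=(t-t_0)^+\wedge(s-t_0)$. The function $\chi_s$ is $1$-Lipschitz and constant on either side of $[t_0,s]$. Hence
\begin{align*}
Z_n(g_s)-Z_n(g_{t_0})\ge{}&\mu(\{t_0\})\Big(z_n^+\wedge\frac{s-t_0}{h_n}\Big)-(s-t_0)|Z_n(\iota)|\\
&-\|v_n\|_\infty\,\mu\big(\{t:0<|t-t_0|\le s-t_0+h_n\|v_n\|_\infty\}\big).
\end{align*}
The two subtracted terms tend to zero in probability as $n\to\infty$ and then $s\downarrow t_0$. Now apply Lemma \ref{hump} with $A_j=\{g_{s_j}\}$, where $s_j\downarrow t_0$.
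\end{proof}

\subsection{Proof of Theorem \ref{all}}\label{pfall}

Clearly (i) implies (ii).

\emph{Step 1: \textup{(iii)} implies \textup{(i)}.} We verify Assumption \ref{A2}(b). By Lemma \ref{basic}, $\cN\subset\cC_{p,M}$ for some $M$. By (\ref{chord}), the region $\{1-\delta\le F_0<1\}$ contributes at most $4(\Psi(1)-\Psi(1-\delta))$, which tends to zero. It remains to treat $\{0<F_0<\delta\}$. For $p=1$ this region contributes at most $2M\Psi(\delta)$.

For $1<p<\infty$, Hardy's inequality gives
\begin{equation}\label{hardy}
\int_0^1(g(t)/t)^q\,dt\le(pM)^q,\qquad g\in\cC_{p,M}.
\end{equation}
Since $g(t)/t\le2\int_t^{2t}g(s)s^{-2}ds$, Fubini's theorem and H\"older's inequality yield
\[
\int_{\{0<F_0<\delta\}}\frac{g(F_0)}{F_0\,\phi}\,dx\le2\int_0^{2\delta}\frac{g(s)}s\,\frac{\Psi(s)}s\,ds\le2pM\Big(\int_0^{2\delta}\Big(\frac{\Psi(s)}s\Big)^pds\Big)^{1/p}.
\]
This tends to zero, which suffices by (\ref{chord}).

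For $p=\infty$, $\phi$ is bounded on $J$, so $\eta_\delta=\sup_{t\le\delta}\mu((0,t))/t\to0$. The function $f(t)=g(t+h)-g(t-h)$ has integral $2h$ over $\R$. On $(0,\infty)$ it is dominated by the nonincreasing function $f(t\vee h)\le1$. Integrating over the level sets of the latter gives
\[
\frac1h\int_{(0,\delta)}f\,d\mu\le\frac{\eta_\delta}h\int_0^\infty f(t\vee h)\,dt\le3\eta_\delta.
\]
This suffices because $\phi\ge1$. In all three cases Theorem \ref{suff} gives (i).

\emph{Step 2: \textup{(ii)} implies \textup{(iii)}.} Suppose $\mu$ has an atom $t_0$. Take a test direction $w=\theta\circ F_0\in C_{\phi,F_0}$ with $\theta(t_0)=1$. Lemma \ref{gap} applies to $h_n=1/n$ and $F_n=F_0+w/n$ for large $n$, with $z_n=1$. This is a contradiction, so the support is an interval.

Let $p<\infty$, and let $\cR_\rho=\sup\{\cR_{g^{(0)}}:g\in\cC_{p,2}\}$, represented with the minimal $\beta$. By (\ref{level}), every $g^{(0)}$ belongs to $\cG(F_0)$. By (ii) and Lemma \ref{seq}, $\cR_\rho$ is quasi-Lipschitz. Hence (\ref{normbound}) and (\ref{level}) give
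\[
\int_Jg'(F_0)\phi^{-1}dx\le L/\eps\qquad\text{for all }g\in\cC_{p,2}.
\]
The choice $g=\iota$ shows that $\Psi(1)<\infty$. If $p>1$, let $f\ge0$ with $\|f\|_q\le1/q$, and put $\sigma(t)=\int_t^1f(s)s^{-1}ds$. The dual Hardy inequality gives $\|\sigma\|_q\le1$. So $g'=\sigma+1-\int_0^1\sigma$ defines an element of $\cC_{p,2}$ with $g'\ge\sigma$. It follows that
\[
\int_0^1f(s)\frac{\Psi(s)}s\,ds=\int_J\frac{\sigma(F_0)}\phi\,dx\le L/\eps.
\]
By duality, $\Psi(s)/s$ belongs to $L^p(0,1)$.

Let $p=\infty$. Then $\Psi(1)<\infty$ trivially. If $\Psi(t)/t\not\to0$, there are $\gamma>0$ and $s_j\downarrow0$ with $\mu((0,s_j))\ge\gamma s_j$. Put $v=\one_{[\inf J,\infty)}-F_0\in C_{\phi,F_0}$, $F_n=F_0+v/n$ and $h_n=1/n$. The functions $g_j(t)=(t/s_j)\wedge1$ converge to $g_\infty=\one_{(0,1]}$. We have $Z_n(g_\infty)=0$, whereas
\[
\lim_nZ_n(g_j)=\frac1{s_j}\int_{\{0<F_0<s_j\}}(1-F_0)\,dx\ge\gamma(1-s_j).
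\]
This contradicts Lemma \ref{hump}.\qed

\subsection{Proof of Theorem \ref{clt}}\label{pfclt}

Clearly (i) implies (ii). Steps 1--4 show that (iii) implies (i), and Steps 5--7 that (ii) implies (iii).

We may take $X_i=Q(V_i)$ with independent uniform $V_i$. Let $G_n$ be the empirical distribution function of $V_1,\dots,V_n$ and let $B_n=\sqrt n(G_n-\iota)$. Then $\widehat F_n=G_n\circ F_0$. Put
\[
Z_n(g;E)=\sqrt n\int_E\big[g(G_n(t))-g(t)\big]\,\mu(dt),\qquad Z_n(g)=Z_n(g;(0,1))=\sqrt n\,\Delta_g(\widehat F_n).
\]
Assume (iii) and fix $M$. We first show that for every $\gamma>0$
\begin{equation}\label{tails}
\lim_{m\to\infty}\,\limsup_{n\to\infty}\,\pr\Big[\sup_{g\in\cC_{p,M}}|Z_n(g;E_m)|>\gamma\Big]=0,
\end{equation}
both for $E_m=[1-2^{-m},1)$ and for $E_m=(0,2^{-m})$.

\emph{Step 1: the right tail, and the left tail for $p=1$.} Let $m\ge2$ and $x_m=Q(1-2^{-m})$. With probability tending to one, $\widehat F_n(x_m)\ge1/2$. On $J\cap[x_m,\infty)$ we then have
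\[
g(\widehat F_n)-g(F_0)=(\widehat F_n-F_0)\int_0^1g'\big((1-s)F_0+s\widehat F_n\big)\,ds.
\]
The last factor is nonincreasing in $x$, with values in $[0,2]$. Integrating over its level sets gives
\[
|Z_n(g;E_m)|\le4\sqrt n\sup_{y\ge x_m}\Big|\int_y^\infty(\widehat F_n-F_0)\,dx\Big|
=\frac4{\sqrt n}\sup_{y\ge x_m}\Big|\sum_{i=1}^n\big[(X_i-y)^+-\ex(X_1-y)^+\big]\Big|.
\]
The functions $(\cdot-y)^+$, $y\ge x_m$, are pointwise ordered. So they form a VC-subgraph class of index at most two, with envelope $(\cdot-x_m)^+$. For such a class, the expected supremum of the empirical process is at most an absolute constant times the $L^2$-norm of the envelope \cite[Theorems 2.6.7 and 2.14.1]{VW}. This norm tends to zero because the variance is finite. For $p=1$ the same argument applies to the left tail, where the monotone factor is bounded by $M$.

\emph{Step 2: the left tail for $1<p<\infty$.} Let $I_k=[2^{-k-1},2^{-k})$, so that $\mu(I_k)=d_k$. Put $\xi_{n,k}=2^{k/2}d_k^{-1}\int_{I_k}|B_n|\,d\mu$, with $\xi_{n,k}=0$ if $d_k=0$. For $|s|\le1$, the binomial moment generating function satisfies $\ex e^{s\sqrt nB_n(t)}\le e^{nt(e^s-1-s)}\le e^{nts^2}$. Jensen's inequality therefore gives
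\begin{equation}\label{mgf}
\ex e^{\lambda\xi_{n,k}}\le2e^{\lambda^2}\qquad\text{for }0\le\lambda\le\sqrt{n2^{-k}}.
\end{equation}
The function $\bar g(t)=g(t)/t$ is nonincreasing, so $\sum_k2^{-k}\bar g(2^{-k-1})^q\le4(pM)^q$ by (\ref{hardy}). Also $2^{-k/2}d_k=2^{-k/q}a_k$. By (\ref{chord}) and H\"older's inequality,
\[
|Z_n(g;E_m)|\le\sum_{k\ge m}2^{-k/q}\,\bar g(2^{-k-1})\,a_k\xi_{n,k}\le4pM\Big(\sum_{k\ge m}a_k^p\xi_{n,k}^p\Big)^{1/p}.
\]
Fix $\eta\in(0,1)$. If $n2^{-k}\ge\eta$, then (\ref{mgf}) with $\lambda=\sqrt\eta$ gives $\ex\xi_{n,k}^p\le C_{\eta,p}$. The event $\{\min_{i\le n}V_i>\eta/n\}$ has probability at least $1-\eta$. On this event, for all other $k$, $G_n$ vanishes on $I_k$ and so $\xi_{n,k}\le1$. Since $\sum_{k\ge m}a_k^p\to0$, Markov's inequality proves (\ref{tails}).

\emph{Step 3: the left tail for $p=\infty$.} Here $\alpha_m=\sup_{k\ge m}a_k\to0$. Fix $N\ge1$, and call $k\ge m$ \emph{regular} if $n2^{-k-1}\ge N$. Since $|g(G_n(t))-g(t)|\le1$, the intervals $I_k$ of the other $k\ge m$ contribute at most
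\[
\sqrt n\,\alpha_m\sum_{k:\,2^{-k}<2N/n}2^{-k/2}\le5\sqrt N\,\alpha_m.
\]
By Chebyshev's inequality, with probability at least $1-8/N$ we have $G_n(2^{-k-1})\ge2^{-k-2}$ for all regular $k$. On this event the regular $k$ contribute at most
\[
\sum_{k\text{ regular}}2^{-k}g'(2^{-k-2})\,a_k\xi_{n,k}\le8\max_{k\text{ regular}}a_k\xi_{n,k},
\]
because $g'$ is nonincreasing with integral at most one. Apply (\ref{mgf}) with $\lambda=\min\{\gamma/(2a_k),\sqrt{n2^{-k}}\}$. This gives
\[
\pr\Big[\max_{k\text{ regular}}a_k\xi_{n,k}>\gamma\Big]\le2\sum_{k\ge m}e^{-\gamma^2/(4a_k^2)}+2\sum_{i\ge0}e^{-\gamma2^{i/2}/(2\alpha_m)}.
\]
The right side does not depend on $n$ and tends to zero as $m\to\infty$. Since $N$ and $\gamma$ are arbitrary, (\ref{tails}) follows.

\emph{Step 4: the limit law.} By Donsker's theorem and almost sure representation, there are versions of $B_n$ that converge uniformly to $B$. So Lemma \ref{center} shows that $Z_n(\cdot\,;[2^{-m},1-2^{-m}))$ converges in law to
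\[
Z^m(g)=\int_{[2^{-m},1-2^{-m})}g'B\,d\mu
\]
in the separable Banach space of continuous functions on $\cC_{p,M}$, jointly for finitely many $m$. By (\ref{tails}) and the portmanteau theorem, $(Z^m)$ is Cauchy in probability in this space. Call its limit $Z$. The usual approximation theorem for weak convergence \cite[Theorem 3.2]{Bil} and (\ref{tails}) give $Z_n\to Z$ in law.

Now let $\rho$ be a risk measure on $L^p$. If $p<\infty$, the strong law gives $\|\widehat F_n^\leftarrow-Q\|_p\to0$ a.s. By (\ref{betabound}) and the continuity of $\rho$, almost surely $\beta\le\rho(2X_1)-2\rho(X_1)+1$ on $\cG(\widehat F_n)$ for all large $n$. By Lemma \ref{basic}(iii) there is a deterministic $M$ such that $\cC_{p,M}$ contains $\cG(F_0)$ and, almost surely for large $n$, also $\cG(\widehat F_n)$. For $p=\infty$ this is trivial. So with probability tending to one,
\[
\sqrt n\,\Delta(\widehat F_n)=\max_{g\in\cC_{p,M}}\big(Z_n(g)-\sqrt n\,c(g)\big).
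\]
The function $c\ge0$ is lower semicontinuous on this compact set. Hence $\max(z_n-\sqrt n\,c)\to\max_{\{c=0\}}z$ whenever continuous functions $z_n$ converge uniformly to $z$. The extended continuous mapping theorem gives (i), with the stated limit.

\emph{Step 5: first consequences of \textup{(ii)}.} For $\rho=-\ex$, the classical converse of the central limit theorem shows that the variance is finite. Lemmas \ref{hump} and \ref{gap} apply with $F_n=\widehat F_n$ and $h_n=n^{-1/2}$. For each $t_0\in(0,1)$, $B_n(t_0)$ has a nondegenerate normal limit. So $\mu$ has no atoms by Lemma \ref{gap}. This settles $p=1$.

For $p>1$ we may now use the convergence $Z_n\to Z$ on every $\cC_{1,M}$. Let $\psi_k(t)=t\wedge2^{-k}$. The variables $Z_n(\psi_k)$ converge jointly in law to the centered Gaussian variables $W_k=\int_{(0,2^{-k})}B\,d\mu$, defined as limits in probability.

Let $u=2^{-k-2}$. Given $(B(t))_{t\le u}$, the covariance of $B(s)$ and $B(t)$ for $u\le s\le t$ is $(s-u)(1-t)/(1-u)$. It is nonnegative, and it is at least $2^{-k-3}$ for $s,t\in I_k$. Thus $W_k$ is conditionally normal, with
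\begin{equation}\label{var}
\operatorname{Var}\big(W_k\,\big|\,(B(t))_{t\le2^{-k-2}}\big)\ge2^{-k-3}d_k^2.
\end{equation}

\emph{Step 6: necessity for $1<p<\infty$.} Suppose that $\sum_ka_k^p=\infty$. By duality there are disjoint finite sets $\Lambda_j\subset\{k\ge j\}$ and numbers $b_k\ge0$ with $\sum_{\Lambda_j}b_k^q=1$ and $\sum_{\Lambda_j}b_ka_k\ge1$. Note that $\eta_j=\sum_{\Lambda_j}b_k2^{-k/p}\to0$. Let $A_j$ consist of the functions
\[
g_\Lambda=\iota+\sum_{k\in\Lambda}b_k2^{k/q}(\psi_k-2^{-k}\iota),\qquad\Lambda\subset\Lambda_j.
\]
They belong to $\cC$ once $\eta_j\le1$, and $\|g_\Lambda-\iota\|_\infty\le\eta_j$. On $I_i$, $i\ge0$, we have $g_\Lambda'\le1+2^{i/q}\sum_{k\in\Lambda,\,k\le i}b_k2^{-(i-k)/q}$. Young's convolution inequality gives $\|g_\Lambda'\|_q\le1+(1-2^{-1/q})^{-1}$. So Lemma \ref{hump} applies with $g_\infty=\iota$. However,
\[
\max_{g\in A_j}Z_n(g)-Z_n(\iota)\ge\sum_{k\in\Lambda_j}b_k2^{k/q}Z_n(\psi_k)^+-\eta_j|Z_n(\iota)|,
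\]
and the sum converges in law to $\zeta_j=\sum_{\Lambda_j}b_k2^{k/q}W_k^+$. By (\ref{var}),
\[
\sigma_j:=\sum_{\Lambda_j}b_k2^{k/q}\|W_k\|_2\ge8^{-1/2}\sum_{\Lambda_j}b_ka_k\ge8^{-1/2}.
\]
Also $\ex\zeta_j=\sigma_j/\sqrt{2\pi}$ and $\|\zeta_j\|_2\le\sigma_j$. The Paley--Zygmund inequality gives $\pr[\zeta_j>1/(8\sqrt\pi)]\ge1/(8\pi)$ for all $j$. This contradicts Lemma \ref{hump}.

\emph{Step 7: necessity for $p=\infty$.} Suppose that $\sum_ke^{-8\gamma^2/a_k^2}=\infty$ for some $\gamma>0$. Then the series diverges over the even $k$ or over the odd $k$, and we use only indices of that parity.

A standard normal variable exceeds $y\ge0$ in modulus with probability at least $c_0e^{-y^2}$, for an absolute constant $c_0>0$, and a shift can only increase this probability. By (\ref{var}),
\[
\pr\big[\,|2^kW_k|\le\gamma\,\big|\,(B(t))_{t\le2^{-k-2}}\big]\le1-c_0e^{-8\gamma^2/a_k^2}.
\]
The variables $W_{k+2},W_{k+4},\dots$ are determined by $(B(t))_{t\le2^{-k-2}}$. Successive conditioning therefore yields finite sets $\Lambda_j\subset\{k\ge j\}$ with $\pr[\max_{\Lambda_j}|2^kW_k|>\gamma]\ge1/2$. By symmetry, $\pr[\max_{\Lambda_j}2^kW_k>\gamma]\ge1/4$.

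The sets $A_j=\{2^k\psi_k:k\in\Lambda_j\}\subset\cC$ converge to $g_\infty=\one_{(0,1]}$, and $Z_n(g_\infty)=-\sqrt n\,(\min_{i\le n}X_i-\inf J)\le0$. Hence $\liminf_n\pr[\max_{A_j}Z_n-Z_n(g_\infty)>\gamma]\ge1/4$ for all $j$. This again contradicts Lemma \ref{hump}.\qed

\appendix
\section{Quasi-Lipschitz continuity}

The following is a version of \cite[Lemma A.4]{KSZ}. It shows in particular that quasi-Hadamard differentiability tangentially to any set containing $0$ implies quasi-Lipschitz continuity.

\begin{lemma}\label{seq}
Let $f$ be a real function of admissible distribution functions. Suppose that $f(F_n)=o(h_n)$ whenever $0<h_n\to0$ and $\|F_n-F_0\|_\phi=o(h_n)$. Then $f(F)=O(\|F-F_0\|_\phi)$.
\end{lemma}

\begin{proof}
Otherwise there are admissible $F_n$ with $\|F_n-F_0\|_\phi\le n^{-2}$ and $|f(F_n)|>n\|F_n-F_0\|_\phi$. For $h_n=|f(F_n)|\wedge n^{-1}$ we get $\|F_n-F_0\|_\phi\le h_n/n$ and $|f(F_n)|\ge h_n$, a contradiction.
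\end{proof}

\end{document}
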